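\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[normalem]{ulem}
\usepackage{enumerate,parskip}
\usepackage[margin=2cm]{geometry}

\newcommand{\ot}{\otimes}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\aQ}{\uwave{\mathbf{Q}}}
\newcommand{\uQ}{\underline{\mathbf{Q}}}
\newcommand{\slrk}{\operatorname{slrk}}
\newcommand{\aS}{\uwave{\operatorname{slrk}}}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

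\title{Strassen's Asymptotic Subrank Formula beyond Tight Tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Asymptotic subrank, Slice rank, Oblique tensors, Asymptotic spectrum}
\subjclass[2020]{15A69; 68Q15, 05D40}

\begin{document}

\begin{abstract}
Strassen computed the asymptotic subrank of {\it tight tensors}: in current terminology, it equals the asymptotic slice rank. We prove that his formula holds stably on the larger class of {\it oblique tensors}. Namely, for every oblique $T$ and every $\epsilon>0$ there is a partial matrix multiplication tensor $U$ such that the asymptotic subrank and the asymptotic slice rank of $T\boxtimes U$ agree up to a factor $1-\epsilon$. With no auxiliary factor, we prove that the asymptotic subrank of an oblique tensor is at least its asymptotic slice rank to the power $2\sqrt2-2>0.828$. The exponent known for arbitrary tensors is $2/3$.
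\end{abstract}

\maketitle

\section{Introduction}

Strassen's theory of asymptotic spectra attaches two extremal quantities to a tensor. The asymptotic rank measures how many scalar multiplications its Kronecker powers cost, and the asymptotic subrank measures how many they can simulate. The support functionals of \cite{Str91}, and the quantum functionals of \cite{CVZ} which extend them, suggest a formula for each.

For the asymptotic rank, Conner, Gesmundo, Landsberg, Ventura and Wang \cite{CGLVW} arranged the suggested formula into a hierarchy of statements about tight, oblique, free and arbitrary tensors, and asked how much these classes differ. The bound $\omega\le 9/4$ on the exponent of matrix multiplication was proved in \cite{OAI}, and a matching lower bound has since been announced (see the account in \cite[\S5]{ETG}). That lower bound, which we do not use, rules out every level of this hierarchy.

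For the asymptotic subrank the situation is different. The formula is a theorem for tight tensors \cite{Str91}, and to our knowledge it is open at each of the other three levels. This paper concerns the first of them, the oblique tensors, which form the class on which Strassen originally constructed spectral points. His proof for tight tensors relies on their continuous symmetry, and an oblique tensor may have none \cite[\S2.5]{CGLVW}. We show that an auxiliary Kronecker factor can supply the missing symmetry, with arbitrarily small loss.

\subsection{Definitions and Notation}
Tensors are nonzero elements of $A\ot B\ot C$, where $A,B,C$ are finite dimensional complex vector spaces. We identify tensors that differ by unused basis vectors, so we may take all three dimensions equal to $m$. We write $\boxtimes$ for the Kronecker product, $\langle r\rangle=\sum_{i=1}^r a_i\ot b_i\ot c_i$, and $[m]=\{1,\dots,m\}$. Logarithms, and the Shannon entropy $H$, are in base $2$.

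A \emph{degeneration} of $T$ is an element of the closure of its $GL(A)\times GL(B)\times GL(C)$-orbit. The \emph{border subrank} $\uQ(T)$ is the largest $r$ such that $T$ degenerates to $\langle r\rangle$. The \emph{slice rank} $\slrk(T)$ is the least number of summands needed to write $T$ as a sum of tensors each of which has a flattening of rank one. Their asymptotic versions are
\[
\aQ(T)=\lim_{n\to\infty}\uQ(T^{\boxtimes n})^{1/n},\qquad
\aS(T)=\limsup_{n\to\infty}\slrk(T^{\boxtimes n})^{1/n}.
\]
One always has $\aQ(T)\le\aS(T)$, see \cite{CVZ}.

Given ordered bases, write $T=\sum T^{ijk}a_i\ot b_j\ot c_k$, and let $\supp(T)\subseteq[m]^3$ be the set of positions of the nonzero coefficients. We order $[m]^3$ coordinatewise.

\begin{definition}
A set $\calS\subseteq[m]^3$ is \emph{tight} if $\tau_1(i)+\tau_2(j)+\tau_3(k)$ vanishes on $\calS$ for some injections $\tau_1,\tau_2,\tau_3:[m]\to\bbZ$. It is \emph{oblique} if it is an antichain, and \emph{free} if distinct elements of $\calS$ agree in at most one coordinate. A tensor is tight, oblique or free if its support is so in suitable ordered bases. The \emph{corners} of an arbitrary tensor, in given ordered bases, are the minimal elements of its support.
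\end{definition}

Tight tensors are oblique, and oblique sets are free. In the definition of tightness one may replace $\bbZ$ by $\bbZ^n$, by composing with a sufficiently general linear form. Kronecker products of oblique tensors are oblique, as one sees by ordering the product bases lexicographically. A tensor is oblique exactly when, in some ordered bases, every point of its support is a corner.

We use two kinds of degenerations. The first sets some basis vectors to zero. For the second, assign an integer \emph{weight} to each basis vector, and give each term of $T$ the sum of the weights of its three factors. If all terms have nonnegative weight, then $T$ degenerates to the sum of its terms of weight zero.

\subsection{The asymptotic subrank problem}
For a probability distribution $\mu$ on $\calS\subseteq[m]^3$, let $\mu_1,\mu_2,\mu_3$ be its marginals, and put
\[
h(\calS)=\max_\mu\ \min\{H(\mu_1),H(\mu_2),H(\mu_3)\}.
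\]
We will use the following theorems of Strassen \cite{Str91} and of Sawin and Tao \cite{ST}, respectively; see also \cite{CVZ}:
\begin{align}
\aQ(T)&=2^{h(\supp(T))}\quad\text{if $\supp(T)$ is tight},\label{eq:strassen}\\
\aS(T)&=2^{h(\supp(T))}\quad\text{if $\supp(T)$ is oblique}.\label{eq:sawintao}
\end{align}
They answer the following question affirmatively for tight tensors.

\begin{question}\label{q:main}
Is $\aQ(T)=\aS(T)$ for all oblique tensors? For all free tensors? For all tensors?
\end{question}

The best general bound of which we are aware, for arbitrary tensors and also for oblique ones, is $\aQ(T)\ge\aS(T)^{2/3}$. It comes from restricting $T^{\boxtimes 3}$ to a matrix multiplication tensor, an argument going back to \cite{Str88}; see \cite{BCLSZ}.

Our first result gives a stable affirmative answer for oblique tensors. By a \emph{partial matrix multiplication tensor} we mean the sum of some of the terms of $\sum_{x,y,z}a_{xy}\ot b_{yz}\ot c_{zx}$. Such a tensor is tight, by the injections
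\begin{equation}\label{eq:mmtight}
(x,y)\mapsto(x,-y,0),\qquad (y,z)\mapsto(0,y,-z),\qquad (z,x)\mapsto(-x,0,z).
\end{equation}

\begin{theorem}\label{thm:stable}
Let $T$ be oblique and let $\epsilon>0$. There exist $d$ and a partial matrix multiplication tensor $U\in\bbC^d\ot\bbC^d\ot\bbC^d$ with $\aQ(U)=d$ such that
\[
(1-\epsilon)\,d\,\aS(T)\ \le\ \aQ(T\boxtimes U)\ \le\ \aS(T\boxtimes U)\ =\ d\,\aS(T).
\]
\end{theorem}

This follows from a statement about the corners of arbitrary tensors.

\begin{theorem}\label{thm:corners}
Let $T$ be any tensor, given in ordered bases. Let $\mu$ be a probability distribution on its corners, and let $\epsilon>0$. There exist $d$, a partial matrix multiplication tensor $U\in\bbC^d\ot\bbC^d\ot\bbC^d$, and a degeneration $U'$ of $T\boxtimes U$ with tight support, such that
\begin{enumerate}[(i)]
\item $\supp(U)$ carries a distribution whose three marginals are uniform on $[d]$;
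\item $\supp(U')$ carries a distribution $\mu'$ with $H(\mu'_r)\ge\log d+H(\mu_r)-\epsilon$ for $r=1,2,3$.
\end{enumerate}
\end{theorem}

The theorem preserves the three marginal entropies separately. As a consequence, each support functional is the smallest extension of itself from tight to oblique tensors; see Corollary \ref{cor:spectral}.

Our second result involves no auxiliary factor.

\begin{theorem}\label{thm:exponent}
Let $T\in\bbC^m\ot\bbC^m\ot\bbC^m$ be oblique, and let $\gamma=2\sqrt2-2=0.828\ldots$. Then
\[
\aQ(T)\ge\frac{\slrk(T)^{\gamma}}{384\log(2m)}
\qquad\text{and}\qquad
\aQ(T)\ge\aS(T)^{\gamma}.
\]
Moreover, $\aQ(T)\ge|\supp(T)|/(64m)$ in any oblique bases.
\end{theorem}

These results do not settle Question \ref{q:main}, even for oblique tensors. We can neither cancel $U$ in Theorem \ref{thm:stable} nor replace $\gamma$ by $1$ in Theorem \ref{thm:exponent}.

Both theorems use weights that grow exponentially along the ordered bases, on a scale that depends on the auxiliary tensor. Example \ref{ex:five} shows why weights on $T$ alone do not suffice. In Section \ref{sec:corners} we prove Theorems \ref{thm:stable} and \ref{thm:corners}. In Section \ref{sec:exponent} we prove Theorem \ref{thm:exponent}, using auxiliary tensors that can be cancelled by Strassen's spectral theory.

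\section{Corners and tight degenerations}\label{sec:corners}

\subsection{Weights that isolate a corner}
Averaging gives an obstruction to making a tensor tight by weights without lowering its marginal entropies.

\begin{example}\label{ex:five}
Index bases of $\bbC^5$ by $\{-2,\dots,2\}$. Let $\calS$ consist of the points in the table and their negatives, where a point and its negative have the same mass.
\[
\begin{array}{c|ccccc}
\text{point}&(0,0,0)&(1,-1,0)&(1,0,-1)&(0,1,-1)&(2,-2,0)\\
\text{mass}&1&2&5&1&3\\ \hline
\text{point}&(0,2,-2)&(2,-1,-1)&(-1,2,-1)&(2,1,-2)\\
\text{mass}&4&1&4&7
\end{array}
\]
These $17$ points form an antichain, and each value of each coordinate has total mass $11$. By \eqref{eq:sawintao}, a tensor with support $\calS$ has asymptotic slice rank $5$.

Suppose that $\tau_1(i)+\tau_2(j)+\tau_3(k)$ is nonnegative on $\calS$, and that its zero set carries a distribution with uniform marginals. Its mean depends only on the marginals, so it has mean zero for the masses above. Hence it vanishes on all of $\calS$. Solving separately for the even and odd parts of the $\tau_r$ shows that they are constant. Thus $\calS$ is not tight, and every proper subset cut out by weights has a smaller value of $h$.
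\end{example}

On the other hand, a single corner can always be isolated, by weights of a very special form.

\begin{lemma}\label{lem:isolate}
Let $e=(e_1,e_2,e_3)$ be a corner of $T$ and let $f\in\supp(T)$. Then
\[
4^{f_1-e_1}+4^{f_2-e_2}+4^{f_3-e_3}-3\ge0,
\]
with equality if and only if $f=e$.
\end{lemma}
\begin{proof}
If $f\ne e$, then $f_r>e_r$ for some $r$ because $e$ is minimal. The corresponding summand is at least $4$.
\end{proof}

On each factor, the weights for different corners are affine images of the single function $i\mapsto4^i$. The lemma remains valid if all the weights are multiplied by a common positive number, or if constants with sum zero are added on the three factors. We use these two freedoms to make the weights on any one factor nearly independent of the corner. The device is the familiar one of concealing a bounded integer by adding a uniform integer from a long interval.

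A \emph{label} is a pair $\lambda=(n,o)$ of integers with $n\ge1$. It defines the weight function
\[
w_\lambda(i)=4^{n+i}+o,\qquad i\in[m].
\]

\begin{lemma}\label{lem:labels}
Let $e$ be a random corner of $T$ with law $\mu$, and let $\epsilon>0$. There are random labels $\lambda_r=(n_r,o_r)$, $r=1,2,3$, jointly distributed with $e$ and taking finitely many values, such that
\begin{enumerate}[(i)]
\item for all $f\in\supp(T)$ one has $\sum_r w_{\lambda_r}(f_r)\ge0$, with equality if and only if $f=e$;
\item $n_1+e_1=n_2+e_2=n_3+e_3$;
\item $H(e_r\mid\lambda_r)\ge H(\mu_r)-\epsilon$ for $r=1,2,3$.
\end{enumerate}
If $\mu$ has rational values, so does the joint law.
\end{lemma}

\begin{proof}
Let $L,R$ be positive integers. Independently of $e$ and of each other, choose $\ell$ uniformly in $\{m+1,\dots,m+L\}$ and $\xi_1,\xi_2$ uniformly in $[R]$. Put $\xi_3=-\xi_1-\xi_2$, and set
\[
n_r=\ell-e_r,\qquad o_1=\xi_1,\qquad o_2=\xi_2,\qquad o_3=\xi_3-3\cdot4^\ell.
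\]
Then (ii) holds, and (i) follows from Lemma \ref{lem:isolate}, since
\[
\sum_r w_{\lambda_r}(f_r)=4^\ell\Bigl(\sum_r4^{f_r-e_r}-3\Bigr).
\]

To prove (iii), let $\pi_r$ be the law of $(\ell,\xi_r)$. Shifting a uniform variable on an interval of $N$ integers by $t$ changes its law by at most $|t|/N$ in total variation. Fix a value of $e$. Conditionally on $\ell$ and $\xi_2$, replacing $o_3$ by $\xi_3$ amounts to shifting $\xi_1$ by at most $3\cdot4^{m+L}$. After this replacement the two coordinates of each label are independent, and replacing $n_r$ by $\ell$ is a shift by at most $m$. So the law of $\lambda_r$ given $e$ is within
\[
\eta=\frac mL+\frac{3\cdot4^{m+L}}{R}
\]
of $\pi_r$, which does not depend on $e$.

It follows that the law of $(e_r,\lambda_r)$ is within $2\eta$ of the product of its marginals. Equivalently, the conditional law of $e_r$ given $\lambda_r$ is on average within $2\eta$ of $\mu_r$. Entropy is bounded and uniformly continuous on the set of distributions on $[m]$, so (iii) holds once $\eta$ is small in terms of $m$ and $\epsilon$. Choose first $L$ and then $R$ large enough.
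\end{proof}

By (i), the three labels together determine $e$. By (iii), the label $\lambda_r$ alone reveals almost nothing about $e_r$.

\subsection{Proof of Theorem \ref{thm:corners}}
By continuity of entropy, we may assume that $\mu$ has rational values. Apply Lemma \ref{lem:labels}. Let $\calL$ be the finite set of values taken by $\lambda=(\lambda_1,\lambda_2,\lambda_3)$, and write $e(\lambda)$ for the corner determined by $\lambda\in\calL$. By rationality, there are an integer $K$ and maps $\Lambda_1,\Lambda_2,\Lambda_3$ from $\bbZ/K$ to the set of labels such that $\Lambda_r$ sends the uniform distribution to the law of $\lambda_r$.

{\bf The auxiliary tensor.} Let $x,y,z$ range over $(\bbZ/K)^2$, and put
\[
v_1=x_1+y_1,\qquad v_2=y_2+z_1,\qquad v_3=z_2+x_2.
\]
Thus $v_1,v_2,v_3$ are functions of $(x,y)$, $(y,z)$ and $(z,x)$ respectively, and they involve three disjoint pairs of coordinates. Set $\lambda(x,y,z)=(\Lambda_1(v_1),\Lambda_2(v_2),\Lambda_3(v_3))$ and $d=K^4$, and define
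\[
U=\sum_{\lambda(x,y,z)\in\calL}a_{xy}\ot b_{yz}\ot c_{zx}\ \in\ \bbC^d\ot\bbC^d\ot\bbC^d.
\]

{\bf The degeneration.} Give the basis vectors $a_{i,xy}$, $b_{j,yz}$, $c_{k,zx}$ of $T\boxtimes U$ the weights
\[
w_{\Lambda_1(v_1)}(i),\qquad w_{\Lambda_2(v_2)}(j),\qquad w_{\Lambda_3(v_3)}(k).
\]
By Lemma \ref{lem:labels}(i), all terms have nonnegative weight, and the terms of weight zero form
\[
U'=\sum_{\substack{\lambda(x,y,z)\in\calL\\ (i,j,k)=e(\lambda(x,y,z))}}T^{ijk}\,a_{i,xy}\ot b_{j,yz}\ot c_{k,zx}.
\]

{\bf Tightness.} Identify $(\bbZ/K)^2$ with $[K^2]$ as a set, and let $n_r$ denote the first coordinate of $\Lambda_r(v_r)$. Extend \eqref{eq:mmtight} to the following maps to $\bbZ^4$:
\begin{align*}
(i,x,y)&\mapsto(x,-y,0,\ n_1+i),\\
(j,y,z)&\mapsto(0,y,-z,\ n_2+j),\\
(k,z,x)&\mapsto(-x,0,z,\ -2(n_3+k)).
\end{align*}
The first map is injective: its value determines $(x,y)$, hence $n_1$, hence $i$. The same holds for the other two. By Lemma \ref{lem:labels}(ii), their sum vanishes on $\supp(U')$, so this support is tight.

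{\bf The distributions.} Sample $(e,\lambda)$ as in Lemma \ref{lem:labels}. Next choose the $v_r$ independently and uniformly in the fibers $\Lambda_r^{-1}(\lambda_r)$. Finally choose $(x,y,z)$ uniformly among the triples with these values of $v_1,v_2,v_3$. Then $\lambda(x,y,z)=\lambda$. Hence $((x,y),(y,z),(z,x))$ is a random element of $\supp(U)$, and
\[
((e_1,x,y),(e_2,y,z),(e_3,z,x))
\]
is a random element of $\supp(U')$. Let $\mu'$ be the law of the latter.

Conditionally on $e$ and on all the $v_r$, the pair $(x,y)$ is uniform subject to the single equation $x_1+y_1=v_1$. Indeed, the other two equations only determine $z$. Since $v_1$ is uniform on $\bbZ/K$, the pair $(x,y)$ is uniform on its $d$ values. Moreover, its law given $(e,\lambda)$ depends only on $\lambda_1$, which is itself a function of $(x,y)$. Therefore
\[
H(\mu'_1)=H(x,y)+H(e_1\mid x,y)=\log d+H(e_1\mid\lambda_1)\ge\log d+H(\mu_1)-\epsilon.
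\]
The same argument applies to $(y,z)$ and $(z,x)$. This proves (i) and (ii). \qed

\subsection{Proof of Theorem \ref{thm:stable}}
Write $T$ in oblique bases, and let $\mu$ attain $h(\supp(T))$. Every point of the support is a corner, so Theorem \ref{thm:corners} applies. By \eqref{eq:strassen} and \eqref{eq:sawintao}, we have $\aQ(U)=d$ and
\[
\aQ(T\boxtimes U)\ge\aQ(U')\ge2^{-\epsilon}d\,\aS(T)\ge(1-\epsilon)\,d\,\aS(T).
\]
It remains to compute $\aS(T\boxtimes U)$. The Kronecker product of a tensor of slice rank one with $U^{\boxtimes n}$ has slice rank at most $d^n$, so $\aS(T\boxtimes U)\le d\,\aS(T)$. The reverse inequality follows from \eqref{eq:sawintao} for the oblique tensor $T\boxtimes U$, using the product of $\mu$ with the distribution in Theorem \ref{thm:corners}(i). \qed

\section{Asymptotic subrank of oblique tensors}\label{sec:exponent}

\subsection{Spectral points}
A \emph{spectral point} is a nonnegative function $\phi$ on tensors that is additive under $\oplus$, multiplicative under $\boxtimes$, does not increase under degeneration, and satisfies $\phi(\langle1\rangle)=1$. Consider the inner product tensors
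\[
E_A(q)=\sum_{s=1}^q a\ot b_s\ot c_s,\qquad
E_B(q)=\sum_{s=1}^q a_s\ot b\ot c_s,\qquad
E_C(q)=\sum_{s=1}^q a_s\ot b_s\ot c.
\]
We need two results of \cite{Str88}. The first is that $\aQ(T)=\min_\phi\phi(T)$. The second is that every spectral point has exponents $p_A,p_B,p_C\in[0,1]$ with
\begin{equation}\label{eq:exponents}
\phi(E_X(q))=q^{p_X}\quad(X=A,B,C),\qquad p_A+p_B+p_C\ge2.
\end{equation}

Let $\theta$ be a probability vector of length three. Strassen's \emph{lower support functional} $\zeta_\theta(T)$ is the maximum of $2^{\sum_r\theta_rH(\mu_r)}$ over all ordered bases and all distributions $\mu$ on the corners of $T$. On oblique tensors it equals his upper support functional, and it is called simply the support functional \cite{Str91}. Theorem \ref{thm:corners} has the following consequence.

\begin{corollary}\label{cor:spectral}
Let $\phi$ be a spectral point.
\begin{enumerate}[(i)]
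\item If $\phi=\zeta_\theta$ on tight tensors, then $\phi\ge\zeta_\theta$ on all tensors.
\item If $\phi(T)<\aS(T)$ for some oblique $T$, then $\phi(U)>d$ for some partial matrix multiplication tensor $U\in\bbC^d\ot\bbC^d\ot\bbC^d$.
\end{enumerate}
\end{corollary}
\begin{proof}
In Theorem \ref{thm:corners} we have $\phi(T)\phi(U)\ge\phi(U')$. In case (i), $\phi(U)\le d$ and $\phi(U')\ge d\,2^{\sum_r\theta_rH(\mu_r)-\epsilon}$, and we let $\epsilon\to0$. In case (ii), Theorem \ref{thm:stable} gives $\phi(T)\phi(U)\ge(1-\epsilon)d\,\aS(T)$, and we take $\epsilon$ small.
\end{proof}

The obstacle to cancelling $U$ is that $\phi(U)$ may exceed $d$. We now use auxiliary tensors whose values are controlled by their rank or by \eqref{eq:exponents}. Fix a spectral point $\phi$ and put
\[
\kappa=p_B+p_C-1\in[0,1].
\]
We regard a support $\calS$ as a tripartite hypergraph. Its \emph{vertices} are the indices of the basis vectors of $A$, $B$ and $C$, and the \emph{degree} of a vertex is the number of points of $\calS$ through it. We prove one bound that is good for small degrees and one that is good for large degrees.

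\subsection{Sparse supports}
The first bound is a standard random restriction argument.

\begin{proposition}\label{prop:sparse}
Suppose that $\calS=\supp(T)$ is free, with all degrees at most $\Delta$. Then
\[
\phi(T)\ge\tfrac18\,|\calS|\,\Delta^{p_A-2}.
\]
\end{proposition}
\begin{proof}
Select each $A$-vertex independently with probability $1/(4\Delta)$. Call $(i,j,k)\in\calS$ \emph{good} if $i$ is selected and no other point through $j$ or $k$ has a selected $A$-vertex. There are at most $2\Delta$ such other points, and by freeness none has $A$-vertex $i$. So each point is good with probability at least $1/(8\Delta)$. Fix a selection with at least $|\calS|/(8\Delta)$ good points.

Keep the selected $A$-vertices and the $B$- and $C$-vertices of good points, and set all other basis vectors to zero. Exactly the good points survive, and no two of them share a $B$- or $C$-vertex. The resulting tensor is isomorphic to $\bigoplus_iE_A(d_i)$, where $1\le d_i\le\Delta$ and $\sum_id_i\ge|\calS|/(8\Delta)$. Its value is $\sum_id_i^{p_A}\ge\Delta^{p_A-1}\sum_id_i$.
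\end{proof}

\subsection{Dense supports}
Given $\calS\subseteq[m]^3$, let
\[
G_\calS=\sum_{e=(i,j,k)\in\calS}a_e\ot b_j\ot c_k
\]
be the tensor in which each point has its own basis vector of $A$. The following lemma is where obliqueness enters.

\begin{lemma}\label{lem:split}
If $\calS=\supp(T)\subseteq[m]^3$ is oblique, then $T\boxtimes E_B(2m)\boxtimes E_C(2m)$ degenerates to $\langle m\rangle\boxtimes G_\calS$. In particular, $\phi(T)\ge\frac14m^{-\kappa}\phi(G_\calS)$.
\end{lemma}
\begin{proof}
The Kronecker product is
\[
\sum_{(i,j,k)\in\calS}\ \sum_{s,t\in[2m]}T^{ijk}\,a_{i,s,t}\ot b_{j,s}\ot c_{k,t}.
\]
For $e=(i,j,k)\in\calS$ and $m<\ell\le2m$, write $a_{e,\ell}=a_{i,\ell-j,\ell-k}$. These basis vectors are pairwise distinct. Indeed, $a_{e,\ell}$ determines $i$ and $j-k$, and two points of $\calS$ with the same $i$ and the same $j-k$ are comparable, hence equal. Then $\ell$ is determined as well.

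Set the other basis vectors of the first factor to zero. Give $a_{e,\ell}$, $b_{j,s}$, $c_{k,t}$ the weights $-2\cdot3^\ell$, $3^{j+s}$, $3^{k+t}$. The terms containing $a_{e,\ell}$ correspond to the points $(i,j',k')\in\calS$, and have weight
\[
3^\ell\bigl(3^{j'-j}+3^{k'-k}-2\bigr).
\]
This is zero at $e$. At any other such point $j'>j$ or $k'>k$, so the weight is positive. We obtain the degeneration
\[
\sum_{\ell=m+1}^{2m}\ \sum_{e=(i,j,k)\in\calS}T^{ijk}\,a_{e,\ell}\ot b_{j,\ell-j}\ot c_{k,\ell-k}.
\]
Each basis vector here determines $\ell$. After rescaling the $a_{e,\ell}$, this is a direct sum of $m$ copies of $G_\calS$. Hence $(2m)^{1+\kappa}\phi(T)\ge m\,\phi(G_\calS)$, and $2^{1+\kappa}\le4$.
\end{proof}

To bound $\phi(G_\calS)$ we use the method of \cite{OAI} for separating summands that share one factor, in the form given by Li \cite[\S2]{Li}. The second paragraph of the next proof reproduces that argument.

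\begin{lemma}\label{lem:graph}
If $\calS$ is free, with all degrees at most the integer $\Delta$, then $\phi(G_\calS)\ge\frac1{16}|\calS|\,\Delta^{\kappa-1}$.
\end{lemma}
\begin{proof}
Color the $C$-vertices independently and uniformly with $q=2\Delta$ colors, and give each point the color of its $C$-vertex. Call a point \emph{good} if no other point through its $B$-vertex has the same color. By freeness these other points have different $C$-vertices, so each point is good with probability at least $1/2$. Fix a coloring with at least $|\calS|/2$ good points, and set $a_e=0$ for the remaining points. This leaves $G_1+\dots+G_q$, where $G_r$ consists of the good points of color $r$. Each $G_r$ is a direct sum of tensors $E_C(d)$ with $d\le\Delta$, one for each $C$-vertex that it uses. Thus
\[
\sum_r\phi(G_r)\ge\tfrac12|\calS|\,\Delta^{p_C-1}.
\]

The $G_r$ use disjoint sets of basis vectors of $A$ and of $C$. Let $P=\sum_{u,v=0}^{2q-1}a_u\ot b_{u+v}\ot c_v$ be polynomial multiplication. It has rank at most $4q$ by interpolation, so $\phi(P)\le4q$. Put $n_r=q+r-1$. In $(G_1+\dots+G_q)\boxtimes P$, for $e$ and $k$ of color $r$, give $a_{e,u}$, $b_{j,w}$, $c_{k,v}$ the weights
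\[
n_r^2-2n_ru,\qquad w^2,\qquad -2n_rv.
\]
A term of color $r$ has weight $(u+v-n_r)^2$. The $n_r$ are distinct and lie in $[q,2q-1]$, so the terms of weight zero form $\bigoplus_rG_r\boxtimes E_B(n_r+1)$. Consequently
\[
4q\,\phi(G_\calS)\ge q^{p_B}\sum_r\phi(G_r).
\]
Since $q^{p_B-1}\ge\frac12\Delta^{p_B-1}$, the lemma follows.
\end{proof}

Together, the two lemmas give the second bound.

\begin{proposition}\label{prop:dense}
Suppose that $\calS=\supp(T)\subseteq[m]^3$ is oblique, with all degrees at most the integer $\Delta$. Then
\[
\phi(T)\ge\tfrac1{64}\,|\calS|\,\Delta^{\kappa-1}m^{-\kappa}.
\]
\end{proposition}

\subsection{Proof of Theorem \ref{thm:exponent}}
We first pass to a support that is regular up to a logarithmic factor.

\begin{lemma}\label{lem:regular}
Let $\supp(T)\subseteq[m]^3$ be oblique. There are integers $1\le\Delta\le N\le m$ with $N\ge\slrk(T)/3$, such that $T$ degenerates to a tensor with oblique support $\calS\subseteq[N]^3$, all degrees at most $\Delta$, and
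\[
|\calS|\ge\frac{N\Delta}{2\log(2N)}.
\]
\end{lemma}
\begin{proof}
Take a maximal family of pairwise vertex-disjoint points of $\supp(T)$, and let $N$ be its size. Every point meets one of its $3N$ vertices, so $\slrk(T)\le3N$. Delete all other vertices, that is, set their basis vectors to zero. Relabel the remaining vertices of each factor by $[N]$, preserving the order. By freeness all degrees are now at most $N$.

Repeatedly delete a vertex of maximum degree until no point is left. Each step removes at most one point of the family, so there are at least $N$ steps. The degrees of the deleted vertices, at the time of deletion, form a nonincreasing sequence in $[1,N]$. Hence, for some power of two $D\le N$, at least $N/\log(2N)$ of them lie in $[D,2D)$. Let $\calS$ be the support just before the first of these steps. Its degrees are at most $\Delta=\min\{2D,N\}$, and it has at least $ND/\log(2N)$ points.
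\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exponent}]
Choose $\phi$ with $\phi(T)=\aQ(T)$. The last assertion of the theorem is Proposition \ref{prop:dense} with $\Delta=m$.

For the others, rename the three factors so that $p=p_A$ is the largest exponent of $\phi$. By \eqref{eq:exponents}, $2/3\le p\le1$ and $\kappa\le2p-1$. Take $N$ and $\Delta$ from Lemma \ref{lem:regular}. Propositions \ref{prop:sparse} and \ref{prop:dense}, applied to the tensor of that lemma, give
\[
\phi(T)\ge\frac{N}{16\log(2N)}\,\Delta^{p-1},\qquad
\phi(T)\ge\frac{N}{128\log(2N)}\Bigl(\frac\Delta N\Bigr)^{\kappa}
\ge\frac{N}{128\log(2N)}\Bigl(\frac\Delta N\Bigr)^{2p-1}.
\]
Take the geometric mean of these bounds with weights $(2p-1)/p$ and $(1-p)/p$, which are nonnegative and sum to one. The powers of $\Delta$ cancel, leaving
\[
\phi(T)\ge\frac{N^{\,1-(2p-1)(1-p)/p}}{128\log(2N)}=\frac{N^{\,2p+1/p-2}}{128\log(2N)}.
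\]
Since $2p+1/p\ge2\sqrt2$ and $\slrk(T)/3\le N\le m$, this proves the first inequality.

Finally, apply the first inequality to the oblique tensor $T^{\boxtimes n}$:
\[
\aQ(T)^n=\aQ(T^{\boxtimes n})\ge\frac{\slrk(T^{\boxtimes n})^\gamma}{384\,(1+n\log m)}.
\]
Taking $n$-th roots and letting $n\to\infty$ gives $\aQ(T)\ge\aS(T)^\gamma$.
\end{proof}

\subsection{Additional remarks}
Corollary \ref{cor:spectral}(ii) shows that a negative answer to Question \ref{q:main} for oblique tensors would require a single spectral point that is both too small on an oblique tensor and too large on a tight one. Theorem \ref{thm:exponent} limits how small it can be.

\begin{problem}
Decide whether the factor $U$ can be removed from Theorem \ref{thm:stable}. In particular, does every tensor with the support of Example \ref{ex:five} have asymptotic subrank $5$?
\end{problem}

\begin{remark}
The construction in Theorem \ref{thm:corners} works over every field. Its conclusion cannot hold in that generality for all distributions on a free support. Indeed, the support $\{(i,j,k)\in(\bbZ/3)^3:i+j+k=0\}$ is free and carries a distribution with uniform marginals, while in characteristic $3$ its indicator tensor has asymptotic slice rank less than $3$ \cite{BCC}. So a version of Theorem \ref{thm:corners} for free complex tensors would have to use more than weights on the given bases.
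\end{remark}

\end{document}
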